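\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Homeo}{\operatorname{Homeo}}
\newcommand{\dom}{\operatorname{dom}}
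\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Factorizations of the homeomorphism group of the Cantor set]{Factorizations of the homeomorphism group of the Cantor set: orders, measures and parities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be the homeomorphism group of the Cantor set, and let $P$ and $L$ be the stabilizers in $G$ of the usual order and of the Cantor--Lebesgue measure. Vejnar recently proved that $G\neq PL$, contrary to a statement of Glasner and Weiss, and asked whether $P$ or $L$ has a closed complement in $G$. We show that neither has one. For $P$ we prove more and determine all closed subgroups $K$ with $G=KP$. Apart from $G$, they are the stabilizers of finitely additive $\Z/2\Z$-valued measures with full support. These groups form two conjugacy classes, they are maximal among the proper closed subgroups of $G$, and they satisfy $G=KL$ as well. For $L$, and for the stabilizer of any other good measure, we show that if $K$ is closed and $G=KL$, then $K\cap L$ is not even locally compact.
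\end{abstract}
\maketitle

\section{Introduction}

Let $E$ be the Cantor ternary set and let $G=\Homeo(E)$, a Polish group under uniform convergence. A subgroup $K\le G$ is a \emph{supplement} of a subgroup $H\le G$ if $G=KH$ (equivalently, $G=HK$), and it is a \emph{complement} of $H$ if moreover $K\cap H=\{\id\}$. Since $G$ is simple \cite{An}, it is not a nontrivial semidirect product. It does have pairs of complementary closed subgroups: the compact group of translations of $E\cong(\Z/2\Z)^{\N}$ is a complement of the stabilizer of a point. Decompositions of this kind are called Zappa--Sz\'ep products. For Polish groups they were studied by Rosendal \cite{Ro}, who proved that the multiplication map $K\times H\to G$ is then a homeomorphism, and by Herndon \cite{He}.

We are concerned with the group $P\le G$ of order preserving homeomorphisms and with the stabilizer $L\le G$ of the Cantor--Lebesgue measure $\lambda$. In their paper on the universal minimal flow of $G$, Glasner and Weiss stated that $P$ and $L$ are complements of each other \cite[Theorem 2.1]{GW}. Vejnar \cite{Ve} found that this is false. His main result \cite[Theorem 1.1]{Ve} says that $PL\neq G$, although $PL$ is a dense $G_\delta$ set and $G=PLP=LPL$. The proof rests on Akin's classification of measures on the ordered Cantor set \cite{Ak1}. Vejnar showed further that $PL_\mu\neq G$ for the stabilizer $L_\mu$ of any full nonatomic probability measure $\mu$ \cite[Remark 8.2]{Ve}, and he asked whether one of the groups $P$, $L$ has a closed complement at all \cite[Question 8.5]{Ve}.

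Our first theorem decides, for every closed subgroup $K$ of $G$, whether $G=KP$. Write $\Z_2=\Z/2\Z$ and let $\cB$ be the algebra of clopen subsets of $E$. By a \emph{parity} we mean a finitely additive function $m\colon\cB\to\Z_2$. It is \emph{full} if every nonempty clopen set has a clopen subset $A$ with $m(A)=1$. Its stabilizer is the closed group
\[
M_m=\{g\in G: m(gA)=m(A)\text{ for all }A\in\cB\}.
\]

\begin{theorem}\label{thm:P}
Let $G$, $P$ and $L$ be as above.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item\label{P1} A closed subgroup $K\le G$ satisfies $G=KP$ if and only if $K=G$ or $K=M_m$ for a full parity $m$.
\item\label{P2} The groups $M_m$ with $m$ full form exactly two conjugacy classes, distinguished by $m(E)$. Each of these groups is maximal among the proper closed subgroups of $G$.
\item\label{P3} $G=M_mL$ for every full parity $m$.
\item\label{P4} The group $P$ has no closed complement in $G$.
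\end{enumerate}
\end{theorem}

So the equality $G=PL$ becomes true when $\lambda$ is replaced by a measure modulo $2$, and no other proper closed subgroup can take the place of $L$. Uniqueness of the decomposition is necessarily lost: $P\cap M_m$ is the automorphism group of the ordered rationals with a distinguished dense and codense subset.

The group $L$ has more closed supplements than $P$, for example the stabilizers of points. Our second theorem shows that all of them meet $L$ in a large group. It holds for all good measures in the sense of Akin \cite{Ak2}, see Section \ref{sec:prelim}; the measure $\lambda$ is one of them.

\begin{theorem}\label{thm:L}
Let $\mu$ be a good measure on $E$ and let $K\le G$ be a closed subgroup with $G=KL_\mu$. Then $K\cap L_\mu$ is not locally compact, and every clopen set other than $\emptyset$ and $E$ has an infinite orbit under $K\cap L_\mu$. In particular, $L$ has no closed complement in $G$.
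\end{theorem}

The two theorems answer both parts of \cite[Question 8.5]{Ve} in the negative. By a standard argument they also rule out Borel and analytic complements (Corollary \ref{cor:analytic}). We do not know whether complements exist when no regularity is required (Question \ref{q:abstract}).

Vejnar obtains $PL\ne G$ by placing a copy of $\lambda$ on $E$ so that no clopen initial segment has measure $\frac12$. We keep this idea of omitting a finite configuration. Since our group $K$ is unknown, we try to construct an order or a measure which omits a whole $K$-orbit of configurations, and we extract information about $K$ from the step at which the construction must fail. Measures on $\cB$ with values in abelian groups and semigroups are not new; see \cite{Ni} for a general study of homogeneous ones. We are not aware of an earlier appearance of parities in connection with factorizations of $G$.

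Section \ref{sec:prelim} collects the facts about orders and good measures which we need. In Section \ref{sec:parities} we verify that $G=M_mP=M_mL$. Section \ref{sec:trans} studies an arbitrary closed supplement of $P$, and Section \ref{sec:P} completes the proof of Theorem \ref{thm:P}. Theorem \ref{thm:L} is proved in Section \ref{sec:L}, which does not depend on Sections \ref{sec:parities}--\ref{sec:P}. We close with analytic complements and two questions in Section \ref{sec:further}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We identify $E$ with $\{0,1\}^{\N}$ and write $[w]$ for the cylinder given by a finite word $w$. For a nonempty clopen set $Q$ let $\cB(Q)$ be the family of its clopen subsets and let $\cB^*(Q)=\cB(Q)\setminus\{\emptyset,Q\}$. We put $\cB^*=\cB^*(E)$. A \emph{partition} is always a finite partition into nonempty clopen sets, called its \emph{parts}. For $K\le G$ and a finite family $\cQ\subseteq\cB$, let $K_{\cQ}$ be the group of all $k\in K$ with $kQ=Q$ for every $Q\in\cQ$; we also write $K_{A,B}$ for $K_{\{A,B\}}$, and so on. The groups $K_{\cQ}$ are open in $K$ and form a neighbourhood base at the identity.

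We use the theorem of Effros \cite{Ef} in the following form: \emph{if a Polish group acts continuously and transitively on a Polish space, then all orbits of its open subgroups are open.} These orbits are then also closed.

\subsection{Orders}
By a \emph{chain} we mean a subset of $\cB^*$ which is linearly ordered by inclusion. If a linear order induces the topology of $E$, then its initial segments belonging to $\cB^*$ form a chain which generates $\cB$. Conversely, every chain $\omega$ generating $\cB$ arises from a unique such order, in which $x$ precedes $y$ when some member of $\omega$ contains $x$ but not $y$. We therefore call the generating chains \emph{orders}. Let $\Omega$ be the set of all orders and let $\cJ\in\Omega$ be the usual one.

Every $\omega\in\Omega$ is countable, densely ordered by inclusion and without endpoints. Every isomorphism between two members of $\Omega$ extends to an automorphism of $\cB$, so it is induced by a unique element of $G$. Hence $G$ acts transitively on $\Omega$, and we identify $\Omega$ with the Polish space $G/P$. Thus
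\[
G=KP\quad\Longleftrightarrow\quad K\text{ acts transitively on }\Omega .
\]
For a finite chain $C$, the set $\Omega_C=\{\omega\in\Omega:C\subseteq\omega\}$ is a single $G_C$-orbit, and these sets form a base of $\Omega$.

Let $C=\{V_1\subsetneq\dots\subsetneq V_n\}$, $n\ge0$, and put $V_0=\emptyset$, $V_{n+1}=E$. The sets $V_{i+1}\setminus V_i$ are the \emph{blocks} of $C$. Let $Q=J'\setminus J$ be a block, where $J=V_i$ and $J'=V_{i+1}$. Each sequence $(A_1,\dots,A_r)$ which partitions $Q$ determines the chain
\[
C\cup\{J\cup A_1\cup\dots\cup A_j:1\le j<r\}.
\]
Given $W\in\cB^*(Q)$, we call this chain a \emph{$W$-staircase over $C$} if every $A_j$ is contained in $W$ or in $Q\setminus W$.

\begin{lemma}\label{lem:stuck}
Let $\cF$ be a family of finite chains which is closed under taking subsets, and let $C_0\in\cF$. Assume that every order has a finite subset which is not in $\cF$. Then there are $C\in\cF$ with $C\supseteq C_0$, a block $Q$ of $C$ and $W\in\cB^*(Q)$ such that no $W$-staircase over $C$ belongs to $\cF$.
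\end{lemma}

\begin{proof}
Suppose not. Let $C_0\subseteq C\in\cF$ and $V\in\cB$. Treating one by one the blocks of $C$ which are split by $V$, we extend $C$ to a member of $\cF$ for which $V$ is a union of blocks. Doing this successively for all $V\in\cB$, we obtain an order all of whose finite subsets lie in $\cF$, a contradiction.
\end{proof}

\subsection{Good measures}
A nonatomic Borel probability measure $\mu$ on $E$ with full support is \emph{good} if, whenever $A,B\in\cB$ and $\mu(A)<\mu(B)$, some clopen subset of $B$ has measure $\mu(A)$. We need two results of Akin \cite[Section 2]{Ak2}. First, if $\mu$ is good, then $\mu(\cB)=\Gamma\cap[0,1]$ for a countable dense subgroup $\Gamma$ of $\mathbb R$ containing $1$. Second, two good measures with the same set of values on $\cB$ lie in the same $G$-orbit.

Fix a good measure $\mu$ and its group $\Gamma$. Let $\Lambda=\{g_*\mu:g\in G\}$, identified with the Polish space $G/L_\mu$. By Akin's results, a finitely additive function $\nu\colon\cB\to\Gamma$ with $\nu(E)=1$ which is positive on nonempty sets defines an element of $\Lambda$ if and only if
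\begin{equation}\label{eq:good}
\text{for all $Q\in\cB$ and $s\in\Gamma\cap(0,\nu(Q))$ there is a clopen $W\subseteq Q$ with $\nu(W)=s$.}
\end{equation}
(Property \eqref{eq:good} yields partitions into sets of arbitrarily small measure, so it excludes atoms.)

A \emph{condition} is an additive $\Gamma$-valued function $c$ on a finite subalgebra $\dom c$ of $\cB$ which is positive on nonempty sets and satisfies $c(E)=1$. The atoms of $\dom c$ are called the atoms of $c$. Put $\Lambda_c=\{\nu\in\Lambda:\nu\text{ extends }c\}$. This set is nonempty, since by \eqref{eq:good} some partition has the same masses under $\mu$ as the atoms of $c$ have under $c$. Applying Akin's second result on each atom, we see that $\Lambda_c$ is a single $G_{\dom c}$-orbit. Hence the sets $\Lambda_c$ form a base of $\Lambda$.

\section{Two factorizations of \texorpdfstring{$G$}{G}}\label{sec:parities}

With symmetric difference as addition, $\cB$ is a vector space over $\Z_2$ with basis $\cJ\cup\{E\}$, and the parities are its linear functionals. So the values of a parity $m$ on $\cJ\cup\{E\}$ can be prescribed freely. For $J\subsetneq J'$ in $\cJ$, the parity $m$ vanishes on $\cB(J'\setminus J)$ exactly when it is constant on the interval of $\cJ$ from $J$ to $J'$. Therefore $m$ is full if and only if both of its values are attained on dense subsets of $(\cJ,\subseteq)$. In particular, there are full parities with either value of $m(E)$.

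\begin{proposition}\label{prop:factor}
Let $m$ and $m'$ be full parities with $m(E)=m'(E)$. Then $m'=p_*m=l_*m$ for some $p\in P$ and $l\in L$. Consequently $G=M_mP=M_mL$. Moreover, $P\cap M_m\neq\{\id\}$.
\end{proposition}

\begin{proof}
Both $m$ and $m'$ colour $\cJ$ with two dense colours. The usual back-and-forth argument gives an automorphism of $\cJ$ which carries the first colouring to the second, and the corresponding $p\in P$ satisfies $p_*m=m'$. The same argument shows that $P\cap M_m$ is transitive on each colour class, so it is nontrivial.

To find $l$, we claim that for every nonempty $Q\in\cB$, every dyadic rational $r\in(0,\lambda(Q))$ and every $\varepsilon\in\Z_2$ there is $W\in\cB(Q)$ with $\lambda(W)=r$ and $m(W)=\varepsilon$. Let first $\varepsilon=0$. For large $n$, the set $Q$ is a union of $q$ cylinders of length $n$, and $2^nr=2a$ for an integer $a$ with $2a\le q-2$. Among any three cylinders two have the same parity. So we can select $a$ disjoint pairs of cylinders, each pair of total parity $0$, and take their union. If $\varepsilon=1$, use fullness to choose $A\in\cB(Q)$ with $m(A)=1$ and $\lambda(A)<r$, and add to it a subset of $Q\setminus A$ of parity $0$ and measure $r-\lambda(A)$.

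The claim holds for $m'$ too. A back-and-forth construction on finite subalgebras therefore gives an automorphism of $\cB$ carrying the pair $(\lambda,m)$ to $(\lambda,m')$. This is $l$.

For $g\in G$ we may take $m'=g_*m$. Then $g\in pM_m\cap lM_m$. Hence $G=PM_m=LM_m$, and it remains to take inverses.
\end{proof}

\section{Closed supplements of \texorpdfstring{$P$}{P}}\label{sec:trans}

In this section and the next one, $K$ is a closed subgroup of $G$ acting transitively on $\Omega$. By a \emph{translate} we mean an image under an element of $K$. Since $G=KP$ is $2$-transitive on $E$ and $P$ fixes both endpoints of $E$, the group $K$ is $2$-transitive on $E$.

\subsection{Linked parts}
Two distinct parts $R,R'$ of a partition of $E$ are \emph{linked} if some $k\in K$ fixes all the other parts and satisfies $kR\supsetneq R$. Then $k^{-1}R'\supsetneq R'$, so the relation is symmetric.

\begin{lemma}\label{lem:ramsey}
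Every nonempty finite chain has two consecutive blocks which are linked.
\end{lemma}

\begin{proof}
Let $D$ be a chain with $n\ge1$ elements. It suffices to find translates $k_1D$ and $k_2D$ which agree in all positions but one, and such that in this position the member of $k_1D$ is a proper subset of the member of $k_2D$. Indeed, $k_1^{-1}k_2$ then links the two blocks adjacent to that position.

Every order contains a translate of $D$. Apply Lemma \ref{lem:stuck} to the family of finite chains containing no translate of $D$, with $C_0=\emptyset$. We get such a chain $C$, a block $Q=J'\setminus J$ of $C$ and $W\in\cB^*(Q)$ such that every $W$-staircase over $C$ contains a translate of $D$.

Fix strictly increasing sequences $(X_t)_{t\in\N}$ in $\cB^*(W)$ and $(Y_t)_{t\in\N}$ in $\cB^*(Q\setminus W)$. Given $t_1<\dots<t_{2n}$, put $Z_0=\emptyset$ and $Z_{2n+1}=W$, and for $1\le j\le 2n$ put $Z_j=X_{t_j}$ if $j$ is odd and $Z_j=Y_{t_j}$ if $j$ is even. Together with $C$, the sets
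\[
S_j=J\cup Z_j\cup Z_{j+1}\qquad(0\le j\le 2n)
\]
form a $W$-staircase. So there are $C'\subseteq C$ and $I\subseteq\{0,\dots,2n\}$ such that $C'\cup\{S_j:j\in I\}$ is a translate of $D$. By Ramsey's theorem, the same $C'$ and $I$ work for all tuples $t_1<\dots<t_{2n}$ from some infinite set.

We have $I\neq\emptyset$ by the choice of $C$, and $|I|\le n$. Hence there is $j\in\{1,\dots,2n\}$ such that exactly one of $j-1$ and $j$ lies in $I$. Increasing $t_j$ strictly enlarges $S_{j-1}$ and $S_j$ and changes no other $S_i$. Two tuples from our infinite set which differ only in $t_j$ thus give the required translates.
\end{proof}

\begin{proposition}\label{prop:linked}
Let $\cQ$ be a partition of $E$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{lkA} Any two distinct parts of $\cQ$ are linked.
\item\label{lkB} The group $K_{\cQ}$ acts transitively on each part of $\cQ$.
\end{enumerate}
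\end{proposition}

\begin{proof}
\ref{lkA} For $n\ge1$, list the cylinders of length $n$ so that those contained in $[0]$ alternate with those contained in $[1]$. Lemma \ref{lem:ramsey}, applied to the chain with this sequence of blocks, gives linked cylinders $[u_n]\subseteq[0]$ and $[v_n]\subseteq[1]$. Along a subsequence they converge to points $x\in[0]$ and $y\in[1]$.

Let $R\ne R'$ be parts of $\cQ$. By $2$-transitivity we may translate $\cQ$ and assume that $x\in R$ and $y\in R'$. For a suitable $n$, the cylinders of length $n$ refine $\cQ$, and $[u_n]\subseteq R$, $[v_n]\subseteq R'$. An element linking $[u_n]$ and $[v_n]$ then links $R$ and $R'$.

\ref{lkB} By Effros' theorem the orbits of $K_{\cQ}$ on $E$ are clopen. Suppose that an orbit $S$ is a proper subset of a part $R$. Split $R$ into $S$ and $R\setminus S$. By \ref{lkA}, some $k\in K_{\cQ}$ satisfies $kS\supsetneq S$, which is absurd.
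\end{proof}

\subsection{Passing to a clopen subset}
We next show that the hypothesis on $K$ is inherited by stabilizers of partitions.

\begin{proposition}\label{prop:local}
For every finite chain $C_0$, the group $K_{C_0}$ acts transitively on $\Omega_{C_0}$.
\end{proposition}

\begin{proof}
Let $\chi\colon\Omega\to\{0,1\}$ be the indicator function of a $K_{C_0}$-orbit contained in $\Omega_{C_0}$. It is continuous by Effros' theorem. Let $\cF$ be the family of finite chains $C$ such that $\chi$ is not constant on $\Omega_C$, and suppose that $C_0\in\cF$. Lemma \ref{lem:stuck} gives $C\in\cF$ containing $C_0$, a block $Q$ of $C$ and $W\in\cB^*(Q)$ such that $\chi$ is constant on $\Omega_{C'}$ for every $W$-staircase $C'$ over $C$. As $\chi$ is $K_C$-invariant, the same holds for all $kW$-staircases over $C$ with $k\in K_C$.

If $x\in W$ and $y\in Q\setminus W$, then the two parts of Proposition \ref{prop:linked} together give $k\in K_C$ with $kW\supseteq W\cup\{y\}$. So any two points of $Q$ lie on the same side of some $kW$, $k\in K_C$. By compactness of $Q\times Q$, finitely many such sets $W_1,\dots,W_q$ suffice. Let $T_1,\dots,T_s$ be the parts of the partition of $Q$ which they generate. Any two of the sets $T_i$ lie on the same side of some $W_l$.

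Call a sequence $(A_1,\dots,A_r)$ partitioning $Q$ \emph{fine} if each $A_j$ is contained in some $T_i$. The corresponding chain is a $W_l$-staircase for every $l$, so $\chi$ is constant on the orders containing it. We call this constant the value of the sequence. If we merge two consecutive terms of a fine sequence, we still have a $W_l$-staircase for some $l$. Hence exchanging two consecutive terms does not change the value. By such exchanges we can put first the terms contained in $T_1$, then those contained in $T_2$, and so on. So every fine sequence has the same value as $(T_1,\dots,T_s)$. Every order in $\Omega_C$ contains the chain of some fine sequence. Thus $\chi$ is constant on $\Omega_C$, contradicting $C\in\cF$.
\end{proof}

\begin{corollary}\label{cor:local}
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{loA} If $Q$ is a part of a partition $\cQ$ of $E$, then $K_{\cQ}$ acts transitively on the orders of the Cantor set $Q$.
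\item\label{loB} Let $A,B\in\cB$ be disjoint and let $Z,Z'\in\cB$ be disjoint from $A\cup B$. Then there is $k\in K_{Z,Z'}$ with $kA\subseteq B$ or $kB\subseteq A$.
\end{enumerate}
\end{corollary}

\begin{proof}
For \ref{loA}, apply Proposition \ref{prop:local} to a chain whose blocks are the parts of $\cQ$. In \ref{loB} we may assume that $A$ and $B$ are nonempty. Choose $\cQ$ so that $Q=A\cup B$ is a part and $Z,Z'$ are unions of parts. The sets $A$ and $B$ are initial segments of two orders of $Q$. If $k\in K_{\cQ}$ carries the first order to the second, then $kA\subseteq B$ or $k^{-1}B\subseteq A$.
\end{proof}

\begin{remark}\label{rem:local}
By \ref{loA}, the closure in $\Homeo(Q)$ of the restriction of $K_{\cQ}$ to $Q$ satisfies the standing hypothesis of this section, with $Q$ in place of $E$. Taking the closure changes neither the orbits on clopen sets nor the invariant parities. Hence Propositions \ref{prop:compress} and \ref{prop:two} below, once proved for $K$, hold also for the action of $K_{\cQ}$ on $Q$.
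\end{remark}

\subsection{Compressing clopen sets}
For $A,B\in\cB$ we write $A\le B$ if $B$ contains a translate of $A$.

\begin{proposition}\label{prop:compress}
If $A,B\in\cB$, $A\neq E$ and $B\neq\emptyset$, then $A\le B$.
\end{proposition}

\begin{proof}
Since $K$ is transitive on $E$, there is a nonempty clopen $U\subseteq E\setminus A$ with $U\le B$. So it suffices to show that $E\setminus U\le U$ for every nonempty $U\in\cB$. Fix $U$ for which this fails. All sets below are clopen. We first note the following.
\begin{itemize}
\item[$(*)$] Let $E\setminus U$ be the disjoint union of $A_1,\dots,A_p$, and let $Y,B_1,\dots,B_p$ be disjoint subsets of $U$ (empty sets are allowed). Then for some $i$, an element of $K_Y$ maps $B_i$ into $A_i$.
\end{itemize}
Indeed, put $Z_i=\bigcup_{j<i}B_j\cup\bigcup_{j>i}A_j$. If $(*)$ failed, Corollary \ref{cor:local}\ref{loB} would give for each $i$ an element of $K_{Y,Z_i}$ mapping $A_i$ into $B_i$. Then $Z_i\cup A_i\le Z_i\cup B_i$ for all $i$, and these inequalities combine to $E\setminus U\le U$.

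Let $\cM$ be the family of all sets $A$ such that $A\le B$ for every nonempty $B$. It is $K$-invariant and closed under subsets, $\emptyset\in\cM$, and $E\setminus U\notin\cM$.

\smallskip\noindent\emph{Step 1: $\cM$ contains a nonempty set $N\subseteq U$.}
Take $R\in\cB^*(U)$. By Proposition \ref{prop:linked}\ref{lkA} there is $k\in K_U$ with $kR\supsetneq R$. Put $N=kR\setminus R$. The sets $k^iN$, $i\ge1$, are disjoint subsets of $U$. Given $B\neq\emptyset$, transitivity and compactness allow us to partition $E\setminus U$ into sets $A_1,\dots,A_p\le B$. By $(*)$ with $Y=\emptyset$ and $B_i=k^iN$, we get $N\le A_i\le B$ for some $i$.

\smallskip
For disjoint sets $A,B$ write $A\prec B$ if there is $Z$ disjoint from $A\cup B$ with $Z\cup A\in\cM$ and $Z\cup B\notin\cM$. (This is the desirability relation from the theory of simple games \cite{TZ}.) The relation is $K$-invariant, and it persists when $A$ is replaced by a subset. It is also asymmetric. For suppose that $Z$ witnesses $A\prec B$ and $Z'$ witnesses $B\prec A$. By Corollary \ref{cor:local}\ref{loB} and symmetry we may assume that some $k\in K_{Z,Z'}$ maps $B$ into $A$. Then $Z\cup B\le Z\cup A\in\cM$, so $Z\cup B\in\cM$, a contradiction.

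\smallskip\noindent\emph{Step 2: if $\emptyset\neq B\subseteq U$, then $A\prec B$ for all $A\subseteq E\setminus B$ of sufficiently small diameter.}
Finitely many translates of $B$ cover $E$. Adding them one at a time to $\emptyset$, we leave $\cM$ at some moment. After a translation, this gives $Z\in\cM$ with $Z\cup B\notin\cM$. We may assume that $Z\cap B=\emptyset$. We may also assume that $Z\neq\emptyset$, since otherwise $Z$ can be replaced by a translate of $N$ contained in $E\setminus B$. Moreover $Z\cup B\neq E$, because $E\setminus U\notin\cM$. Proposition \ref{prop:linked}\ref{lkA} now gives $k\in K_B$ with $kZ\supsetneq Z$, and the nonempty set $kZ\setminus Z$ satisfies $kZ\setminus Z\prec B$. By Proposition \ref{prop:linked}\ref{lkB} its images under $K_B$ cover $E\setminus B$. A Lebesgue number of this cover gives the assertion.

\smallskip\noindent\emph{Step 3: the contradiction.}
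By Step 2, there is $p$ such that $E\setminus N$ has a partition into $p$ sets, each of them $\prec N$. Choose disjoint nonempty sets $B_1,\dots,B_p\subseteq U$ which do not cover $U$. As $N\in\cM$, the set $U\setminus\bigcup_iB_i$ contains translates of $N$ of arbitrarily small diameter. By Step 2, one of them, say $Y$, satisfies $Y\prec B_i$ for all $i$. By invariance, $E\setminus Y$ has a partition into $p$ sets $\prec Y$. Hence $E\setminus U$ is a disjoint union of sets $A_1,\dots,A_p\prec Y$. By $(*)$, some element of $K_Y$ maps some $B_i$ into $A_i$. It follows that $B_i\prec Y$, contradicting asymmetry.
\end{proof}

\begin{corollary}\label{cor:dense}
Let $Q$ be a part of a partition $\cQ$ of $E$, let $A\in\cB^*(Q)$, and let $B_0\subsetneq B_1$ be clopen subsets of $Q$. Then $B_0\subsetneq kA\subsetneq B_1$ for some $k\in K_{\cQ}$.
\end{corollary}

\begin{proof}
Choose clopen sets with $B_0\subsetneq B_0'\subsetneq B_1'\subsetneq B_1$. We apply Proposition \ref{prop:compress} twice, using Remark \ref{rem:local}. First we map $Q\setminus A$ into $Q\setminus B_0'$, so we may assume that $A\supseteq B_0'$. Then we split $Q$ into $B_0'$ and $Q\setminus B_0'$, and within the second part we map $A\setminus B_0'$ into $B_1'\setminus B_0'$.
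\end{proof}

\section{Proof of Theorem \ref{thm:P}}\label{sec:P}

We keep the hypothesis of Section \ref{sec:trans}. Every orbit of $K$ on $\cB^*$ meets every order. The next lemma describes the obstacle to avoiding an orbit.

\begin{lemma}\label{lem:board}
Let $O$ be an orbit of $K$ on $\cB^*$ with $O\neq\cB^*$, and let $\{V,A,B,Z\}$ be a partition of $E$ into four parts. Then there are nonconstant functions $\alpha\colon\cB(A)\to\Z_2$ and $\beta\colon\cB(B)\to\Z_2$ such that
\[
\alpha(X)\neq\beta(Y)\quad\Longrightarrow\quad V\cup X\cup Y\in O .
\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:stuck} to the family of finite chains disjoint from $O$. We get such a chain $C$, a block $Q=J'\setminus J$ and $W\in\cB^*(Q)$ such that every $W$-staircase over $C$ meets $O$. Put $W'=Q\setminus W$. Call a pair $(X,Y)\in\cB(W)\times\cB(W')$ \emph{free} if $J\cup X\cup Y\notin O$. Call it \emph{reachable} if it ends a finite sequence of free pairs which starts at $(\emptyset,\emptyset)$ and in which every step enlarges one coordinate and keeps the other. Both notions are invariant under $H=K_{J,W,W'}$. The pair $(\emptyset,\emptyset)$ is reachable, while $(W,W')$ is free but not reachable.

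Corollary \ref{cor:dense} has the following two consequences, and they remain valid with the coordinates exchanged.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{b1} For every $Y\in\cB(W')$ there is $X\in\cB^*(W)$ such that $(X,Y)$ is free. Indeed, a member of $\cB^*\setminus O$ has a translate strictly between $J\cup Y$ and $J\cup W\cup Y$.
\item\label{b2} If $X,X'\in\cB^*(W)$, the pair $(X,Y)$ is reachable and $(X',Y)$ is free, then $(X',Y)$ is reachable. Indeed, some $k\in H_Y$ maps $X$ into $X'$, and $(kX,Y)$ is reachable.
\end{enumerate}
Call $(X,Y)$ \emph{inner} if $X\in\cB^*(W)$ and $Y\in\cB^*(W')$. For $X\in\cB^*(W)$ put $\alpha_0(X)=0$ if $X$ is the first coordinate of a reachable inner pair, and $\alpha_0(X)=1$ otherwise. Define $\beta_0$ on $\cB^*(W')$ in the same way. By \ref{b2}, a free inner pair has $\alpha_0(X)=\beta_0(Y)=0$ if it is reachable, and $\alpha_0(X)=\beta_0(Y)=1$ if it is not. Hence, for inner pairs,
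\begin{equation}\label{eq:board}
\alpha_0(X)\neq\beta_0(Y)\quad\Longrightarrow\quad J\cup X\cup Y\in O .
\end{equation}

Both kinds of free inner pairs exist. Using \ref{b1} twice, choose $X\in\cB^*(W)$ with $(X,\emptyset)$ free and then $Y\in\cB^*(W')$ with $(X,Y)$ free; this pair is reachable. If instead we choose $X$ with $(X,W')$ free and then $Y$ with $(X,Y)$ free, the pair is not reachable, as otherwise $(W,W')$ would be. So $\alpha_0$ and $\beta_0$ take both values. They are $H$-invariant. By Corollary \ref{cor:dense}, $\alpha_0$ therefore takes both values between any two clopen sets $X_0\subsetneq X_1\subseteq W$, and similarly for $\beta_0$.

It suffices to prove the lemma for some translate of the given partition. We use Corollary \ref{cor:dense} three times. First we arrange that $A\subsetneq W$. Then, fixing $A$, we arrange that $B\subsetneq W'$. Finally we choose $X_0\subsetneq X_1$ in $\cB^*(W\setminus A)$ and $Y^*\in\cB^*(W'\setminus B)$ and, fixing $A$ and $B$, we move $V$ between $J\cup X_0\cup Y^*$ and $J\cup X_1\cup Y^*$. Now $V=J\cup X^*\cup Y^*$ with $X^*\in\cB^*(W\setminus A)$. For all $X\in\cB(A)$ and $Y\in\cB(B)$ the pair $(X^*\cup X,Y^*\cup Y)$ is inner. By \eqref{eq:board} and the previous paragraph, the functions $\alpha(X)=\alpha_0(X^*\cup X)$ and $\beta(Y)=\beta_0(Y^*\cup Y)$ are as required.
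\end{proof}

\begin{proposition}\label{prop:two}
One of the following holds.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{twA} $K$ is transitive on $\cB^*$ and preserves no nonzero parity.
\item\label{twB} $K$ preserves exactly one nonzero parity $m$. This parity is full, and the orbits of $K$ on $\cB^*$ are the two level sets of $m$.
\end{enumerate}
\end{proposition}

\begin{proof}
By additivity, a parity which is constant on $\cB^*$ is zero. So \ref{twA} holds if $K$ is transitive on $\cB^*$.

Suppose that $O_1\neq O_2$ are two orbits. Let $\{V,A,B,Z\}$ be any partition into four parts, let $\alpha_i,\beta_i$ be given by Lemma \ref{lem:board} for $O_i$, and let $S,T\subseteq\Z_2^2$ be the ranges of $(\alpha_1,\alpha_2)$ and $(\beta_1,\beta_2)$. As $O_1\cap O_2=\emptyset$, no point of $S$ differs from a point of $T$ in both coordinates. Thus $S$ and $T+(1,1)$ are disjoint. Each has at least two points, hence exactly two. Both coordinates are nonconstant on $S$ and on $T$, so one of these sets is $\{(0,0),(1,1)\}$ and the other is $\{(0,1),(1,0)\}$. Every point of $S$ therefore differs from every point of $T$ in exactly one coordinate, and all the sets $V\cup X\cup Y$ lie in $O_1\cup O_2$. Since $V\in\cB^*$ was arbitrary, $\cB^*=O_1\cup O_2$.

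Let $\chi\colon\cB^*\to\Z_2$ be the indicator function of $O_1$. We have shown that $\chi(V\cup X\cup Y)=\alpha_1(X)+\beta_1(Y)$, and so
\begin{equation}\label{eq:second}
\chi(V)+\chi(V\cup A)=\chi(V\cup B)+\chi(V\cup B\cup A)
\end{equation}
for every partition $\{V,A,B,Z\}$ into four parts. For $A\in\cB^*$ define
\begin{equation}\label{eq:m}
m(A)=\chi(V)+\chi(V\cup A),\qquad\text{where }V\in\cB^*(E\setminus A).
\end{equation}
By \eqref{eq:second}, comparable sets $V$ give the same value. Any two members $V,V'$ of a family $\cB^*(Q)$ are joined within it by inclusions $V\supseteq D\subseteq D\cup D'\supseteq D'\subseteq V'$, with $D$ and $D'$ small. Hence $m(A)$ is well defined.

Formula \eqref{eq:m} gives $m(A\cup B)=m(A)+m(B)$ for disjoint $A,B\in\cB^*$ with $A\cup B\neq E$. Passing to common refinements, we see that $\sum_{Q\in\cQ}m(Q)$ is the same for all partitions $\cQ$ with at least two parts. We take this sum as $m(E)$ and put $m(\emptyset)=0$. Then $m$ is a $K$-invariant parity. By \eqref{eq:m}, the function $\chi+m$ takes equal values on comparable members of $\cB^*$, so it is constant. Hence $O_1$ and $O_2$ are the level sets of $m$, and $m$ is full by Corollary \ref{cor:dense}. Finally, if $m'$ is any invariant parity, then $m'$ or $m'+m$ is constant on $\cB^*$, so $m'\in\{0,m\}$.
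\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:P}]
Part \ref{P1}. One implication is contained in Proposition \ref{prop:factor}. For the other, let $K$ be closed with $G=KP$. Call a full parity on a nonempty clopen set $Q$ \emph{locally invariant} if it is preserved by $K_{\cR}$ for some partition $\cR$ of $E$ in which $Q$ is a union of parts. Such parities can be restricted to nonempty clopen subsets, translated by elements of $K$, and glued along finite disjoint unions. Each $Q$ carries at most one of them. Indeed, two of them are preserved by a common group $K_{\cR}$, and they agree on each part of $\cR$ contained in $Q$, by Proposition \ref{prop:two} and Remark \ref{rem:local}.

If no nonempty clopen set carries a locally invariant full parity, put $m=0$. Otherwise, as $K$ is transitive on $E$, the three operations above produce a locally invariant full parity $m$ on $E$. It is unique, hence $K$-invariant. In both cases $K\le M_m$, where $M_0=G$, and Proposition \ref{prop:two} with Remark \ref{rem:local} gives the following:
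\begin{itemize}
\item[$(**)$] if $Q$ is a part of a partition $\cQ$ of $E$, then any $A,A'\in\cB^*(Q)$ with $m(A)=m(A')$ lie in the same $K_{\cQ}$-orbit.
\end{itemize}

Let $g\in M_m$. We show by induction on $|\cR|$ that for every partition $\cR$ there is $k\in K$ with $kg\in G_{\cR}$. This is trivial for $\cR=\{E\}$. Let $\cR$ arise from $\cQ$ by splitting a part $Q$ into $A$ and $Q\setminus A$, and let $kg\in G_{\cQ}$. Then $kgA\in\cB^*(Q)$ and $m(kgA)=m(A)$. By $(**)$ there is $k'\in K_{\cQ}$ with $k'kgA=A$, so $k'kg\in G_{\cR}$. Thus $K$ is dense in $M_m$. Being closed, it equals $M_m$.

Part \ref{P2}. Let $m$ be full. By Proposition \ref{prop:two} applied to $M_m$, this group is proper and $m$ is its only nonzero invariant parity. So $M_m$ and $M_{m'}$ are conjugate if and only if $m'=g_*m$ for some $g\in G$. By Proposition \ref{prop:factor} this happens exactly when $m(E)=m'(E)$. A proper closed subgroup containing $M_m$ is a supplement of $P$, so by \ref{P1} it is $M_{m'}$ for some full $m'$. Then $m'$ is $M_m$-invariant, and $m'=m$.

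Part \ref{P3} was proved in Proposition \ref{prop:factor}. Part \ref{P4} follows from \ref{P1}, since $P\cap G$ and $P\cap M_m$ are nontrivial.
\end{proof}

\section{Proof of Theorem \ref{thm:L}}\label{sec:L}

We use the notation $\mu$, $\Gamma$, $\Lambda$ and $\Lambda_c$ of Section \ref{sec:prelim}. A closed complement $K$ of $L$ would select for every $\nu=k_*\lambda$ the set $k[0]$ of $\nu$-measure $\frac12$. By Effros' theorem, this choice would always be determined by boundedly many values of $\nu$. We show that no such selection exists. The argument is inspired by the comparison of certificates with decision trees for Boolean functions, see \cite{BW}.

\subsection{Compatible conditions}
We need the weighted form of Hall's marriage theorem \cite{Ga}: \emph{let the vertices of a finite bipartite graph have nonnegative weights, with the same total on both sides, and assume that every subset of one given side weighs at most as much as its set of neighbours; then there are nonnegative weights on the edges whose sum at each vertex is the weight of that vertex.} If the vertex weights lie in $\Gamma$, the edge weights can be taken in $\Gamma$. Indeed, a solution with minimal support is supported on a forest, so its values are integer combinations of the vertex weights.

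\begin{lemma}\label{lem:hall}
Let $d$ and $e$ be conditions with $\Lambda_d\cap\Lambda_e=\emptyset$. Then there are $T\in\dom d$ and $S\in\dom e$ such that $T\subseteq S$ and $e(S)\le d(T)$, the inequality being strict if $T=S$.
\end{lemma}

\begin{proof}
Suppose not. Then $d(T)\le e(S)$ whenever $T\subseteq S$, with strict inequality if $T\neq S$. Let $\mathcal A$ be the algebra generated by $\dom d\cup\dom e$, and let $n(A)$ be the number of atoms of $\mathcal A$ contained in $A\in\mathcal A$. For small positive $\varepsilon\in\Gamma$, the functions $d'=d-\varepsilon n$ and $e'=e-\varepsilon n$ are nonnegative, $d'(E)=e'(E)$, and $d'(T)\le e'(S)$ whenever $T\subseteq S$. Apply the marriage theorem with the weights $d'$ and $e'$ to the graph in which an atom of $d$ is joined to an atom of $e$ when they intersect. Its edges correspond to the atoms of $\mathcal A$. Adding $\varepsilon$ to each edge weight, we obtain a condition $c$ which extends both $d$ and $e$. Then $\emptyset\neq\Lambda_c\subseteq\Lambda_d\cap\Lambda_e$, a contradiction.
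\end{proof}

\subsection{Functions determined by boundedly many values}
Fix a finite set $F\subseteq\Gamma$. A condition $c'$ extending $c$ is a \emph{generic extension} of $c$ if $c'(S)\notin F$ for all $S\in\dom c'\setminus\dom c$. This relation is reflexive and transitive.

\begin{lemma}\label{lem:generic}
If a condition $e$ extends $c$, then there are generic extensions of $c$ with domain $\dom e$ arbitrarily close to $e$. In particular, every clopen set lies in the domain of some generic extension of $c$.
\end{lemma}

\begin{proof}
The real additive functions on $\dom e$ extending $c$ form an affine space, in which the $\Gamma$-valued ones are dense. Evaluation at a set $S\in\dom e\setminus\dom c$ is a nonconstant affine function on this space. So it suffices to take a $\Gamma$-valued point near $e$ outside finitely many hyperplanes. For the last statement, let $e$ be a suitable restriction of a member of $\Lambda_c$.
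\end{proof}

\begin{proposition}\label{prop:bounded}
Let $N\ge1$ and let $\cD$ be a family of conditions $d$ with values in $F$ and with $|\dom d|\le N$. Let $f$ be a function on $\bigcup_{d\in\cD}\Lambda_d$ which is constant on each $\Lambda_d$, $d\in\cD$. Let $b$ be a condition such that $f$ is defined on all of $\Lambda_b$. Then $f$ is constant on $\Lambda_c$ for some generic extension $c$ of $b$.
\end{proposition}

\begin{proof}
Call an extension $c$ of $b$ \emph{undecided} if $f$ is nonconstant on $\Lambda_{c'}$ for every generic extension $c'$ of $c$. Generic extensions of undecided conditions are undecided. Suppose that $b$ is undecided.

\smallskip\noindent\emph{Step 1: there are an undecided $c_0$, a set $Q\in\dom c_0$ and $s\in\Gamma\cap(0,c_0(Q))$ such that no undecided extension of $c_0$ takes the value $s$ on a subset of $Q$.}
Otherwise we can build an increasing sequence of undecided conditions which meets all the countably many requirements in \eqref{eq:good}. By Lemma \ref{lem:generic} we can also make the domains exhaust $\cB$. The union of the sequence is then a member $\nu$ of $\Lambda_b$. It extends some $d\in\cD$, and so does some term $c$ of the sequence. Then $f$ is constant on $\Lambda_c$, although $c$ is undecided.

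\smallskip\noindent\emph{Step 2: a sequence of perturbations.}
For $j=1,\dots,2N+1$ we construct a set $W_j$, an extension $e_j$ of $c_{j-1}$, and a generic extension $c_j$ of $c_{j-1}$ close to $e_j$. Let $A$ range over the atoms of $c_{j-1}$ contained in $Q$. Choose a clopen $W_j\subseteq Q$ which splits every $A$ into two nonempty pieces. Extend $c_{j-1}$ to a condition $e_j$ on the algebra generated by $\dom c_{j-1}$ and $W_j$ by choosing numbers
\[
t_A=e_j(A\cap W_j)\in\Gamma\cap(0,c_{j-1}(A))\qquad\text{with}\qquad\sum_At_A=s .
\]
For $S$ in this algebra, $e_j(S)$ is an affine function of $(t_A)$. The coefficient of $t_A$ is $1$ if $S\cap A=A\cap W_j$, it is $-1$ if $S\cap A=A\setminus W_j$, and it is $0$ otherwise. This function is constant on the hyperplane $\sum_At_A=s$ only if all the coefficients are equal. The admissible vectors $(t_A)$ are dense in a nonempty open subset of that hyperplane, so we can choose one for which
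\begin{equation}\label{eq:tight}
S\in\dom e_j\setminus\dom c_{j-1}\ \text{ and }\ e_j(S)\in F\quad\Longrightarrow\quad S\cap Q\in\{W_j,\,Q\setminus W_j\}.
\end{equation}
By Step 1, $e_j$ is not undecided. Replacing it by a generic extension, which preserves \eqref{eq:tight}, we may assume that $f$ is constant on $\Lambda_{e_j}$.

Choose $\eta_j>0$ smaller than half the mass of every atom of $e_j$, and smaller than every nonzero number $|e_j(S)-r|$ with $S\in\dom e_j$ and $r\in F$. By Lemma \ref{lem:generic} there is a generic extension $c_j$ of $c_{j-1}$ with $\dom c_j=\dom e_j$ and $|c_j(S)-e_j(S)|<\eta_j$ for all $S$ in this domain. Every atom of $c_j$ has $c_j$-mass greater than $\eta_j$.

\smallskip\noindent\emph{Step 3: if $d\in\cD$ and $\Lambda_d$ meets $\Lambda_{c_{2N+1}}$, then $\Lambda_d$ meets $\Lambda_{e_j}$ for all but at most $N$ indices $j$.}
Take $\nu\in\Lambda_d\cap\Lambda_{c_{2N+1}}$. Suppose that $\Lambda_d\cap\Lambda_{e_j}=\emptyset$, and let $T\subseteq S$ be given by Lemma \ref{lem:hall}. Then
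\[
e_j(S)\le d(T)=\nu(T)\le\nu(S)=c_j(S).
\]
The first inequality is strict if $T=S$, and the second is strict if $T\neq S$. So $e_j(S)\neq c_j(S)$, and hence $S\notin\dom c_{j-1}$. Since $d(T)\in F$, the choice of $\eta_j$ forces $e_j(S)=d(T)$. By \eqref{eq:tight}, $S\cap Q$ is $W_j$ or $Q\setminus W_j$. Moreover $\nu(S\setminus T)<\eta_j$, so $T$ meets every atom of $c_j$ contained in $S$.

It follows that $T$ meets all atoms of $c_{j-1}$ contained in $Q$, but misses some atom of $c_j$ contained in $Q$. As the domains increase, a given set $T$ has this property for at most one $j$. There are at most $N$ sets $T\in\dom d$, which proves the assertion.

\smallskip
Now let $\nu,\nu'\in\Lambda_{c_{2N+1}}$, and choose $d,d'\in\cD$ with $\nu\in\Lambda_d$ and $\nu'\in\Lambda_{d'}$. By Step 3, some $\Lambda_{e_j}$ meets both $\Lambda_d$ and $\Lambda_{d'}$. The function $f$ is constant on each of these three sets, so $f(\nu)=f(\nu')$. But $c_{2N+1}$ is a generic extension of the undecided condition $c_0$, a contradiction.
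\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:L}]
The group $K$ acts transitively on $\Lambda$, and $D=K\cap L_\mu$ is the stabilizer of $\mu$. Let $\cQ$ be a partition of $E$. By Effros' theorem, the $K_{\cQ}$-orbit of $\mu$ contains $\Lambda_b$ for some condition $b$ which is a restriction of $\mu$. We claim that if $U\in\cB$ and $\mu(U)$ is not a value of $b$, then the orbit $O$ of $U$ under $D_{\cQ}$ is infinite.

Suppose that $O$ is finite. The formula
\[
f(k_*\mu)=kO\qquad(k\in K_{\cQ})
\]
defines a function on the $K_{\cQ}$-orbit of $\mu$, and $\nu(V)=\mu(U)$ for every $V\in f(\nu)$. The subgroup of $K_{\cQ}$ fixing all members of $O$ is open. By Effros' theorem again, its orbit of $\mu$ contains $\Lambda_d$ for some restriction $d$ of $\mu$, and we may assume that $U\in\dom d$. Then $f$ is constant on each of the sets $\Lambda_{k_*d}$, $k\in K_{\cQ}$, and the union of these sets is the domain of $f$.

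Let $F$ be the set of values of $d$, so that $\mu(U)\in F$. By Proposition \ref{prop:bounded}, $f$ is constant on $\Lambda_c$ for a generic extension $c$ of $b$. Let $V$ be a member of this constant value. Then $\nu(V)=\mu(U)$ for all $\nu\in\Lambda_c$. By Lemma \ref{lem:generic} we may assume that $V\in\dom c$, and then $c(V)=\mu(U)\in F$. Since the extension is generic, $V\in\dom b$. So $\mu(U)$ is a value of $b$, and the claim follows.

For $\cQ=\{E\}$ we can take $\dom b=\{\emptyset,E\}$. Hence every $U\in\cB^*$ has an infinite $D$-orbit. For an arbitrary $\cQ$, the measure $\mu$ has infinitely many clopen values, so $D_{\cQ}$ has an infinite orbit on the discrete set $\cB$ and is not compact. The closed groups $D_{\cQ}$ form a neighbourhood base at the identity of $D$. Therefore $D$ is not locally compact.
\end{proof}

\section{Further results and questions}\label{sec:further}

\subsection{Analytic complements}
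A standard Baire category argument removes closedness from the statements about complements.

\begin{corollary}\label{cor:analytic}
Let $H=P$, or let $H=L_\mu$ for a good measure $\mu$. Then no analytic subgroup of $G$ is a complement of $H$.
\end{corollary}

\begin{proof}
Let $K$ be an analytic complement, and define $\pi\colon G\to H$ by $\pi(hk)=h$ for $h\in H$, $k\in K$. The graph $\{(g,h)\in G\times H:h^{-1}g\in K\}$ of $\pi$ is analytic. Hence $\pi$ is Borel, and its restriction to some comeager set $Z$ is continuous \cite[Theorems 14.12 and 8.38]{Ke}. Let $k_n\in K$ converge to $k\in G$. Choose $g\in G$ such that $gk$ and all $gk_n$ lie in $Z$. Then $\pi(gk)=\lim_n\pi(gk_n)=\pi(g)$, so $k\in K$. Thus $K$ is closed, contradicting Theorem \ref{thm:P} or Theorem \ref{thm:L}.
\end{proof}

\subsection{Two questions}
Both of our proofs rely on Effros' theorem, and they do not apply to arbitrary subgroups.

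\begin{question}\label{q:abstract}
Does $P$ or $L$ have a complement in the abstract group $G$?
\end{question}

In the decomposition of $G$ mentioned in the introduction, one factor is compact. We were not able to decide whether something similar must always happen.

\begin{question}
Let $H$ and $K$ be complementary closed subgroups of $G$. Is one of them locally compact?
\end{question}

\end{document}
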